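\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip\smallskipamount

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sI{\mathsf{I}}
\def\sH{\mathsf{H}}\def\sq{\mathsf{q}}
\def\cF{\mathcal{F}}\def\cV{\mathcal{V}}
\def\K{\mathbb{K}}\def\bA{\mathbb{A}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator\Cl{\mathsf{Cl}}
\DeclareMathOperator\Res{\mathsf{Res}}
\DeclareMathOperator\proj{\mathsf{proj}}
\DeclareMathOperator\disp{\mathsf{Disp}}

\title[Uniclass automorphisms, parity and ovoids]{Uniclass automorphisms of spherical buildings via parity and ovoids}
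\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neyt, Parkinson and Van Maldeghem determined the automorphisms of thick irreducible spherical buildings that displace all chambers by elements of one twisted conjugacy class of the Weyl group. Their proof rests on the classification of domestic automorphisms. We give a direct proof, which uses neither that classification nor a computer. The property is equivalent to a parity condition, and also to the condition that the fixed structure meets each of its rank one residues in an ovoid.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\theta$ be an automorphism of a building $(\Delta,\delta)$ of type $(W,S)$, and let $\sigma$ be the permutation of $S$ that it induces. The \emph{displacement} of a chamber $C$ is $\delta(C,C^\theta)$, and $\disp(\theta)$ is the set of all displacements. Following Neyt, Parkinson and Van Maldeghem \cite{NPV}, we call $\theta$ \emph{uniclass} if $\disp(\theta)$ lies inside one $\sigma$-conjugacy class
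$$\Cl^\sigma(w)=\{v^{-1}wv^\sigma\mid v\in W\}.$$
For spherical buildings the obvious examples are the identity and the \emph{anisotropic} automorphisms, those with $\disp(\theta)=\{w_0\}$. Our purpose is to give a short proof of the main theorem of \cite{NPV}, which lists all the others.

\begin{thm1}[{\cite[Theorem~1]{NPV}}]\label{thm:main}
The uniclass automorphisms of thick irreducible spherical buildings of rank at least $2$ are the identity, the anisotropic automorphisms, and the following.
\begin{enumerate}
\item In type $\sI_2(2m)$, $m\geq2$:
\textup{(a)} collineations fixing each member of an ovoid or of a spread;
\textup{(b)} polarities. The flags fixed by a polarity form an ovoid-spread pairing.
\item In type $\sA_{2n-1}$, $n\geq2$:
\textup{(a)} collineations without fixed points that fix each line of a line spread;
\textup{(b)} symplectic polarities.
\item In types $\sB_n$, $n\geq3$, and $\sD_n$, $n\geq4$, collineations of the polar space
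\textup{(a)} whose fixed points form an ideal subspace, or
\textup{(b)} which fix no point and fix each line of a line spread.
\item In $\sE_6(\K)$:
\textup{(a)} symplectic polarities;
\textup{(b)} collineations fixing each point of an ideal Veronesean of $\sE_{6,1}(\K)$.
\item In $\sE_7(\K)$, automorphisms whose fixed structure
\textup{(a)} in $\sE_{7,1}(\K)$ is a fully and isometrically embedded $\sF_{4,1}(\K,\mathbb L)$, with $\mathbb L/\K$ a quadratic extension, or
\textup{(b)} in $\sE_{7,7}(\K)$ is an ideal dual polar Veronesean.
\item In $\sE_8(\K)$, automorphisms whose fixed structure in $\sE_{8,8}(\K)$ is a fully embedded $\sF_{4,1}(\K,\mathbb H)$, where $\mathbb H$ is a quaternion division algebra over $\K$ or an inseparable extension of degree $4$ with $\mathbb H^2\subseteq\K$. The embedding is then isometric.
\item In type $\sF_4$:
\textup{(a)} type preserving automorphisms whose fixed structure is an ideal quadrangular Veronesean;
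\textup{(b)} polarities. The fixed structure of a polarity is a Moufang octagon.
\end{enumerate}
For a nontrivial $\theta$ in this list, $\disp(\theta)=\Cl^\sigma(w_J)$ with $(J,\sigma)$ as in Table~\ref{tab}.
\end{thm1}

The geometric terms are those of \cite{NPV}. Each is recalled where it is used.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
Case&Type&Order of $\sigma$&$J$&Rel.\ type&Name in \cite{NPV}\\ \hline\hline
1a&$\sI_2(2m)$&1&$\{i\}$&$\sA_1$&$\Cl(s_i)$\\
1b&$\sI_2(2m)$&2&$\emptyset$&$\sA_1$&$\Cl^\sigma(1)$\\ \hline
2a&$\sA_{2n-1}$&1&$\{1,3,\dots,2n-1\}$&$\sA_{n-1}$&${}^1\sA^2_{2n-1;n-1}$\\
2b&$\sA_{2n-1}$&2&$\emptyset$&$\sB_n$&${}^2\sA^1_{2n-1;n}$\\ \hline
3a&$\sB_n$&1&$\{i+1,\dots,n\}$, $0<i<n$&$\sB_i$&$\sB^1_{n;i}$\\
3a&$\sD_n$&2 iff $n-i$ odd&$\{i+1,\dots,n\}$, $0<i<n-1$&$\sB_i$&$\sD^1_{n;i}$\\
3a&$\sD_n$&2&$\emptyset$ \ (put $i=n-1$)&$\sB_{n-1}$&$\sD^1_{n;n-1}$\\
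3b&$\sB_n,\sD_n$&1&$\{1,3,\dots,n-1\}$, $n$ even&$\sB_{n/2}$&$\sB^2_{n;n/2}$, $\sD^2_{n;n/2}$\\ \hline
4a&$\sE_6$&2&$\emptyset$&$\sF_4$&${}^2\sE_{6;4}$\\
4b&$\sE_6$&1&$\{2,3,4,5\}$&$\sA_2$&$\sE_{6;2}$\\ \hline
5a&$\sE_7$&1&$\{2,5,7\}$&$\sF_4$&$\sE_{7;4}$\\
5b&$\sE_7$&1&$\{2,3,4,5\}$&$\sB_3$&$\sE_{7;3}$\\ \hline
6&$\sE_8$&1&$\{2,3,4,5\}$&$\sF_4$&$\sE_{8;4}$\\ \hline
7a&$\sF_4$&1&$\{2,3\}$&$\sB_2$&$\sF_{4;2}$\\
7b&$\sF_4$&2&$\emptyset$&$\sI_2(8)$&${}^2\sF_{4;2}$\\ \hline
\end{tabular}
\vspace{6pt}
\caption{The classes, in Bourbaki labelling. For $\sD_n$ the list is up to diagram automorphisms.}\label{tab}
\end{table}

An automorphism is \emph{domestic} if $w_0\notin\disp(\theta)$. The proof in \cite{NPV} first shows that uniclass automorphisms are capped, partly by machine computation. It then proceeds type by type through the classification of domestic automorphisms, which occupies a long series of papers including \cite{LVM,NPVV,PTV,PVMlarge,PVMclass,PVME8}. The later characterisation by spectral gaps in the simply laced case \cite{NPV2} also depends on that classification. We use none of these results. Instead we deduce Theorem~\ref{thm:main} from a statement that is uniform in the type.

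Roughly, an \emph{ovoidal family} is a set of residues of type $J$ that looks like an ovoid inside each of the next larger residues (Definition~\ref{def:ovoidal}). A residue is \emph{stable} if $\theta$ maps it to itself.

\begin{thm1}\label{thm:uniform}
Let $\theta$ be an automorphism of a thick irreducible spherical building of rank at least $2$, neither trivial nor anisotropic. The following are equivalent.
\begin{enumerate}
\item $\theta$ is uniclass.
\item The parity of the gallery distance from $C$ to $C^\theta$ does not depend on $C$.
\item There is an ovoidal family $\cF$ such that each member of $\cF$ is stable and $\theta$ is anisotropic on it.
\end{enumerate}
If these hold, the minimal stable residues form such a family, and they are the chambers of a thick building. If $J$ is the type of a family as in \textup{(3)}, then $(J,\sigma)$ occurs in Table~\ref{tab} and $\disp(\theta)=\Cl^\sigma(w_J)$.
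\end{thm1}

There are two main steps. To get from (1) to (3) we regard a displacement as an orthogonal transformation. On a rank one residue of the fixed structure it is minus a reflection, and this leaves only polar spaces and even polygons, each with an ovoid. To get from (3) to (1) we take a member of $\cF$ nearest to a generic point of a given chamber, and count walls. This one argument replaces the separate analyses of the exceptional geometries.

Several ingredients are borrowed. The parity of lengths is used repeatedly in \cite{NPV} as a consequence of the uniclass property, and eigenspaces of twisted involutions appear there too. The hyperplane argument in Lemma~\ref{lem:polar} comes from the same paper. Lemma~\ref{lem:cox} is a standard argument going back to Richardson \cite{Rich}; compare \cite[Lemma~3.1]{DPV}. Composing $\theta$ with a projection between opposite residues is a basic device of \cite{PVMlarge}. The duality of ideal Veroneseans in Lemma~\ref{lem:ver} was first proved in \cite{NPVV}, and the properties of the ovoids in type $\sF_4$ in \cite{LVM}. We prove all of these again. An axiomatic description of the fixed structures is announced in \cite{NPV}. We have not seen it, and it may overlap with Definition~\ref{def:ovoidal}.

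Section~\ref{sec:1} lists the general results on buildings that we quote. Section~\ref{sec:2} develops the parity condition, Section~\ref{sec:3} proves Theorem~\ref{thm:uniform}, and Section~\ref{sec:4} translates it into Theorem~\ref{thm:main}.

\section{Background and preliminary results}\label{sec:1}

\subsection{Coxeter groups}
Let $W$ be finite, acting on the Euclidean space $V$ with unit simple roots $\alpha_s$ and dual basis $\omega_s$ $(s\in S)$. Write $V_J$ for the span of $\{\alpha_s\mid s\in J\}$ and $w_J$ for the longest element of $W_J$. Diagram automorphisms act on $V$ by permuting the simple roots, so that $w^\sigma=\sigma w\sigma^{-1}$. The opposition involution $\sigma_0$ satisfies $w_0\sigma_0=-1$. In the classical types we use the usual coordinates $e_1,e_2,\dots$.

\begin{lemma}\label{lem:cox}
Let $h=w\tau$, with $w\in W$ and $\tau$ a diagram automorphism, and let $J=\{s\in S\mid\ell(sw)<\ell(w)\}$. If $h$ commutes with every $s\in J$, then $w=w_J$ and $J^\tau=J$. Moreover $h$ acts as $-1$ on $V_J$ and as $\tau$ on $V_J^\perp$.
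\end{lemma}

\begin{proof}
We have $s\in J$ if and only if $h^{-1}\alpha_s<0$. For such $s$ the hypothesis gives $h^{-1}\alpha_s=-\alpha_s$. So $h=-1$ on $V_J$, and $h^{-1}w_J\alpha_s>0$ for $s\in J$. For $s\notin J$ the root $h^{-1}w_J\alpha_s$ is congruent modulo $V_J$ to $h^{-1}\alpha_s$, a positive root outside $V_J$, and so it is positive too. Hence $h^{-1}w_J$ preserves the positive roots, and $w=w_J$. The remaining statements follow from $\tau=w_Jh$.
\end{proof}

\subsection{Buildings}
All buildings are thick and spherical, but residues may be reducible. A residue of type $J$ is a set of chambers, and corresponds to a simplex of type $S\setminus J$. We write $\mathsf X_{n,i}$ for the point-line geometry whose points are the vertices of type $i$, and \emph{symp} for symplecton. Elementary properties of these geometries can be found in \cite{Shult}. Dimensions of subspaces are vector space dimensions. We quote the following results of Tits.

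\begin{enumerate}
\item[(T1)] Any two chambers have a common opposite \cite[3.30]{Tits}.
\item[(T2)] Projection between opposite residues is an isomorphism \cite[3.28]{Tits}. It clearly commutes with any automorphism stabilising both residues.
\item[(T3)] A type preserving automorphism that fixes a chamber $C$, all chambers adjacent to $C$, and a chamber opposite $C$ is trivial \cite[4.1.1]{Tits}.
\item[(T4)] Irreducible buildings of rank at least $3$ are Moufang, and are not of type $\sH_3$ or $\sH_4$; see \cite[Chapter~40]{TW}.
\item[(T5)] An isomorphism between nondegenerate quadrics of Witt index at least $3$ is induced by a semilinear similitude \cite[8.6]{Tits}.
\item[(T6)] Every building of type $\sF_4$ is some $\sF_4(k,\bA)$ \cite[10.2]{Tits}. Here $\bA$ is the field $k$, a separable quadratic extension, a quaternion or octonion division algebra over $k$, or a field of characteristic $2$ with $\bA^2\subseteq k\subseteq\bA$. The symps of $\sF_{4,1}(k,\bA)$ are the quadrics of the sum of three hyperbolic planes and the norm form of $\bA$. The symps of $\sF_{4,4}(k,\bA)$ are embeddable unless $\bA$ is octonion. They are quadrics only in the last case, where $\sF_{4,4}(k,\bA)\cong\sF_{4,1}(\bA^2,k)$.
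\end{enumerate}

We also use the general descent theorem of M\"uhlherr, Petersson and Weiss \cite[Theorems~22.20 and~24.31]{MPW}, for the group $\<\theta\>$. A convenient statement is \cite[Theorem~2.18]{DSW}.

\begin{thm}\label{thm:descent}
Suppose that for every minimal stable residue $R$, each stable residue minimal among those properly containing $R$ contains at least three minimal stable residues. Then the minimal stable residues all have the same type $J$. They are the chambers of a thick building, whose residues are the stable residues and whose type is the relative type of $(J,\sigma)$. This building is Moufang if $\Delta$ is Moufang and its rank is at least $2$.
\end{thm}

The relative types needed here are standard \cite{Tits66,MPW} and are recorded in Table~\ref{tab}.

\section{Displacement spectra}\label{sec:2}

For a chamber $C$ put
$$g(C)=\delta(C,C^\theta)\,\sigma\in\mathsf O(V).$$
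Twisted conjugation of displacements becomes ordinary conjugation of $g(C)$ by $W$. The face of $C$ of type $I$ is stable if and only if $g(C)$ fixes $\sum_{s\in I}\omega_s$.

\begin{prop}\label{prop:parity}
The automorphism $\theta$ is uniclass if and only if all displacements have lengths of the same parity. In that case the following hold.
\begin{enumerate}
\item Let $P$ be the $s$-panel of a chamber with displacement $w$. If $sws^\sigma=w$, then all chambers of $P$ have displacement $w$. Otherwise $w$ and $sws^\sigma$ differ in length by $2$. Exactly one chamber of $P$ then has the shorter of the two as displacement, and all the others have the longer.
\item If $R$ is any residue of type $L$, then $\{g(C)\mid C\in R\}$ is a full orbit under conjugation by $W_L$.
\end{enumerate}
\end{prop}

\begin{proof}
Parity is constant on a $\sigma$-conjugacy class. Conversely, assume that it is constant on $\disp(\theta)$. The displacements on $P$ lie in $\{w,sw,ws^\sigma,sws^\sigma\}$, and hence in $\{w,sws^\sigma\}$.

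Suppose $sws^\sigma\neq w$, and let $u$ be the shortest element of $\<s\>w\<s^\sigma\>$. Then $\ell(sus^\sigma)=\ell(u)+2$. Choose $C_0\in P$ and $D_0\in P^\theta$ with $\delta(C_0,D_0)=u$. By thickness there is $C\in P\setminus\{C_0\}$ with $C^\theta\neq D_0$, and every such $C$ has displacement $sus^\sigma$. By parity $C_0$ cannot have displacement $us^\sigma$, so $C_0^\theta=D_0$. This proves (1). Since residues are connected, (2) follows, and $L=S$ shows that $\theta$ is uniclass.
\end{proof}

In particular a uniclass automorphism is uniclass on every stable residue, and on every direct factor of $\sigma$-invariant type of such a residue.

Call a chamber \emph{low} if no adjacent chamber has shorter displacement. If $\theta$ is uniclass, then from any chamber we can \emph{descend} to a low one, along a gallery on which the length of the displacement drops by $2$ at each step.

\begin{prop}\label{prop:low}
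Let $\theta$ be uniclass.
\begin{enumerate}
\item If $C$ is low, then $g(C)=w_J\sigma$ for some $J=J^\sigma$, and $g(C)=-1$ on $V_J$. The $J$-residue of $C$ is stable and $\theta$ is anisotropic on it. Every minimal stable residue arises in this way.
\item Put $\sigma'=\sigma_0\sigma$. There are a chamber $C'$ and a set $J'=J'^{\sigma'}$ such that $-g(C')=w_{J'}\sigma'$ and $-g(C')=-1$ on $V_{J'}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $w$ be the displacement of $C$. If $\ell(sw)<\ell(w)$, then $sws^\sigma=w$ by Proposition~\ref{prop:parity}(1). So Lemma~\ref{lem:cox} applies to $g(C)$. As $W_J$ centralises $g(C)$, every chamber of the $J$-residue has displacement $w_J$. Finally, a chamber of shortest displacement within a stable residue $R$ is low, and its $J$-residue lies in $R$.

(2) Choose $C'$ with displacement $w$ of greatest length. If $\ell(sw)>\ell(w)$ then again $sws^\sigma=w$. Apply Lemma~\ref{lem:cox} to $-g(C')=ww_0\sigma'$.
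\end{proof}

\begin{cor}\label{cor:triality}
If $\Delta$ is irreducible and $\theta$ is uniclass, then $\sigma^2=1$.
\end{cor}

\begin{proof}
Otherwise $\Delta$ has type $\sD_4$ and $\sigma'=\sigma$ has order $3$. By Proposition~\ref{prop:low} and Lemma~\ref{lem:cox}, both $g(C)$ and $-g(C)$ have non-real eigenvalues, and these are all cube roots of unity. This is absurd.
\end{proof}

The next lemma is the only other obstruction that we need. Distances in a generalised polygon are taken in its incidence graph.

\begin{lemma}\label{lem:odd}
A uniclass automorphism of a generalised $d$-gon with $d=2k+1$ odd is trivial or anisotropic.
\end{lemma}

\begin{proof}
Suppose not. By Proposition~\ref{prop:low}(1), either $\sigma=1$ and the low chambers have displacement of length $1$, or $\sigma\ne1$ and they are fixed.

In the first case no chamber is fixed. So the fixed vertices are mutually opposite, and as $d$ is odd there are at most two of them. Descending shows that every chamber has a vertex within distance $k$ of a fixed vertex. By (T1) some chamber has both vertices at distance at least $2k$ from each fixed vertex, a contradiction.

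In the second case let $f(v)\in\{1,3,\dots,d\}$ be the distance from a vertex $v$ to $v^\theta$. On a fixed flag $f$ takes the value $1$ twice. On a flag with displacement of length $2j>0$ it takes the values $2j-1$ and $2j+1$. By Proposition~\ref{prop:parity}(1), a vertex $v$ with $f(v)<d$ has exactly one neighbour $u$ with $f(u)\le f(v)$. Hence $T=\{v\mid f(v)=d\}$ is nonempty. Being $\theta$-invariant, it contains vertices of both types.

Let $v,v'\in T$ have different types. A geodesic from $v$ to $v'$ has odd length, so it contains a fixed flag. Therefore it has length $d$, and $f$ takes the values $d,d-2,\dots,1,1,\dots,d-2,d$ along it. Fix $v$ and a neighbour $u$, and use the geodesic beginning with $v,u$. Up to the second vertex $b$ with $f(b)=1$, this geodesic does not depend on $v'$. Thus every vertex of $T$ of the type of $v'$ is at distance $k$ from $b$.

Let $u'$ be a neighbour of $v'$ at distance $k+1$ from $b$. All neighbours of $u'$ but one lie in $T$, so at least two of them are at distance $k$ from $b$. This is impossible because $k+1<d$.
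\end{proof}

\section{Uniclass automorphisms and ovoids}\label{sec:3}

\subsection{Ovoidal families}
Let $J\subsetneq S$ be $\sigma$-invariant and let $K$ be a $\sigma$-orbit in $S\setminus J$. Write $L_K$ for the union of the components of $J\cup K$ that meet $K$. We distinguish three \emph{kinds} of orbit. For each we say when a set of simplices of type $K$ in a building of type $L_K$ is an \emph{ovoid}.

\begin{enumerate}
\item[(a)] $L_K$ has type $\sB_r$ $(r\geq1)$ or $\sD_r$ $(r\geq3)$, and $K$ is the first node. The building is that of a polar space with points of type $K$. An ovoid is a set of points meeting each maximal singular subspace exactly once.
\item[(b)] $L_K$ has type $\sI_2(2m)$ $(m\geq2)$ and $K$ is one node. An ovoid is a set of mutually opposite vertices of type $K$ such that every vertex is within distance $m$ of one of them.
\item[(c)] $L_K=K$ has type $\sI_2(2m)$ $(m\geq1)$. An ovoid is a set of mutually opposite flags such that every vertex is within distance $m-1$ of a vertex of one of them.
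\end{enumerate}

For $r=1$ the only ovoid is the whole panel. The first node of $\sD_3$ is the middle node of $\sA_3$. For quadrangles (a) and (b) agree. An ovoid of kind (b) is what is usually called an ovoid or a spread, according as $K$ is the type of the points or of the lines. For $m\geq2$, an ovoid of kind (c) is an \emph{ovoid-spread pairing}: its points form an ovoid and its lines form a spread.

A residue of type $J\cup K$ has a direct factor of type $L_K$. The $J$-residues inside it correspond to the simplices of type $K$ of that factor.

\begin{defn}\label{def:ovoidal}
Suppose that every $\sigma$-orbit $K\subseteq S\setminus J$ is of kind (a), (b) or (c). A nonempty set $\cF$ of $J$-residues is an \emph{ovoidal family} if, for every $K$, the members of $\cF$ lying in a residue of type $J\cup K$ form an ovoid as soon as there is one such member.
\end{defn}

\begin{lemma}\label{lem:polarity}
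The flags fixed by a polarity of a generalised $2m$-gon, $m\geq1$, form an ovoid of kind \textup{(c)}.
\end{lemma}

\begin{proof}
The geodesic from a vertex $v$ to $v^\theta$ has odd length, so it is unique and its middle flag is fixed. This flag has a vertex within distance $m-1$ of $v$. If two distinct fixed flags were not opposite, the minimal gallery between them would consist of fixed flags. But a vertex $v$ lies on at most one fixed flag, namely $\{v,v^\theta\}$.
\end{proof}

The next lemma says that every point of the spherical realisation is within an angle $\pi/2$ of an ovoid.

\begin{lemma}\label{lem:dense}
Let $O$ be an ovoid in a building of type $S=L_K$, and put $\beta=\sum_{s\in K}\omega_s$. For every chamber $C$ and every dominant $z\in V$, some chamber $D$ containing a member of $O$ satisfies $\<\delta(D,C)z,\beta\>\geq0$. Moreover $|O|\geq3$.
\end{lemma}

\begin{proof}
In kind (a), $\beta$ is a positive multiple of $e_1$. We may assume that all coordinates of $z$ are nonnegative, after interchanging the last two nodes of $\sD_r$ if necessary. Let $M$ be the maximal singular subspace of type $r$ in $C$, and let $D$ contain $M$ and the point $M\cap O$. Then $\delta(D,C)$ permutes the coordinates of $z$, and the inequality follows.

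In kinds (b) and (c), $z$ determines a point of the edge $C$ of the incidence graph. The inner product has the sign of $\cos(\pi\rho/2m)$, where $\rho$ is the distance from this point to the member of $O$, or to its midpoint in kind (c). In kind (b) one end of $C$ is within distance $m-1$ of $O$, so we can achieve $\rho\leq m$. In kind (c) we start from the nearer end and achieve $\rho\le\frac12+(m-1)+\frac12=m$.

The inner product depends only on the member of $O$ contained in $D$. If $|O|\leq2$, use (T1) to choose $C$ opposite a chamber on each member, and take $z=-w_0\beta$. The inner product is then always $-|\beta|^2$, a contradiction.
\end{proof}

\subsection{The ovoid condition is sufficient}

\begin{thm}\label{thm:suff}
Let $\cF$ be an ovoidal family of stable $J$-residues, on each of which $\theta$ is anisotropic. Then $\disp(\theta)=\Cl^\sigma(w_J)$.
\end{thm}

\begin{proof}
Put $g=w_J\sigma$. By Proposition~\ref{prop:low}(1), applied to a member of $\cF$, we have $g=-1$ on $V_J$. So $g$ is an involution whose fixed space $V^+$ has the basis $\omega_K=\sum_{s\in K}\omega_s$, where $K$ runs over the orbits in $S\setminus J$.

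Let $\omega=\sum_K\omega_K$, and let $\beta_K$ be the orthogonal projection of $\omega$ onto $V_{J\cup K}$. This is the vector $\beta$ of Lemma~\ref{lem:dense} for the factor $L_K$. It lies in $V^+$, it is orthogonal to $\omega_{K'}$ for $K'\ne K$, and $\<\beta_K,\omega_K\>=|\beta_K|^2$. Hence for all $y\in V$,
\begin{equation}\label{eq:plus}
\tfrac12(y+gy)=\sum_K\frac{\<y,\beta_K\>}{|\beta_K|^2}\,\omega_K .
\end{equation}
Fix $x$ in the open fundamental chamber with $\<ux,\beta_K\>\neq0$ for all $u\in W$ and all $K$.

Let $C$ be any chamber. Among the chambers $D$ lying in members of $\cF$, choose one that maximises $\<\delta(D,C)x,\omega\>$. As $W_J$ fixes $\omega$, this number depends only on the member $R$ containing $D$. So we may take $D=\proj_RC$. Put $v=\delta(D,C)$ and $y=vx$.

We claim that $\<y,\beta_K\>>0$ for every $K$. Let $Q$ be the $(J\cup K)$-residue of $D$, let $C'=\proj_QC$, and let $z=\delta(C',C)x$. Then $\<z,\alpha_s\>>0$ for $s\in J\cup K$. The group $W_{J\cup K}$ fixes $\omega-\beta_K$, so for $D'\in Q$ we have
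$$\<\delta(D',C)x,\omega\>=\<z,\omega-\beta_K\>+\<\delta(D',C')z,\beta_K\>.$$
By Lemma~\ref{lem:dense} the last term is nonnegative for some $D'$ in a member of $\cF$. By maximality it is nonnegative for $D'=D$, where it equals $\<y,\beta_K\>$. The choice of $x$ now gives the claim.

By \eqref{eq:plus} and the claim,
\begin{equation}\label{eq:pos}
\<y,\alpha\>+\<gy,\alpha\>>0\quad\text{for every positive root }\alpha\notin V_J.
\end{equation}
Let $\Psi$ be the set of the $\ell(v)$ positive roots that are negative on $y$. It misses $V_J$, since $D=\proj_RC$. Also $g$ permutes the positive roots outside $V_J$. By \eqref{eq:pos}, the roots in $\Psi$ are negative on $y$ and positive on $gy$, while those in $g\Psi$ are positive on $y$ and negative on $gy$. The $\ell(w_J)$ positive roots in $V_J$ also separate $y$ from $gy$. These three sets are disjoint. Since $y=vx$ and $gy=w_Jv^\sigma(\sigma x)$, we obtain
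$$\ell(v^{-1}w_Jv^\sigma)\geq\ell(v)+\ell(w_J)+\ell(v).$$
So minimal galleries from $C$ to $D$, from $D$ to $D^\theta$ and from $D^\theta$ to $C^\theta$ combine to a gallery of reduced type. Therefore $\delta(C,C^\theta)=v^{-1}w_Jv^\sigma$. The whole class is attained, by Proposition~\ref{prop:parity}(2).
\end{proof}

\subsection{The ovoid condition is necessary}

\begin{prop}\label{prop:nec}
Let $\theta$ be uniclass with $\sigma^2=1$. Let $R$ be a minimal stable residue, of type $J$, and let $K$ be a $\sigma$-orbit in $S\setminus J$. Then $K$ is of kind \textup{(a)}, \textup{(b)} or \textup{(c)}, and the stable $J$-residues in the $(J\cup K)$-residue containing $R$ form an ovoid. In kind \textup{(c)}, $\theta$ induces a polarity on the factor of type $K$.
\end{prop}

\begin{proof}
Passing to the direct factor, we may assume $S=L_K$ and $J=S\setminus K$. For $C\in R$, the map $g(C)=w_J\sigma$ fixes $\beta=\sum_{s\in K}\omega_s$ and is $-1$ on $\beta^\perp$. Thus $-g(C)$ is the reflection along $\beta$. Note that $\beta$ has a nonzero projection to each component of $S$. The conjugate $-g(C')=w_{J'}\sigma'$ in Proposition~\ref{prop:low}(2) is a reflection too, and Lemma~\ref{lem:cox} leaves two possibilities.

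\emph{Case 1: $J'=\{s\}$ and $\sigma'=1$.} Then $\beta$ is proportional to a conjugate of $\alpha_s$, so $S$ is connected. Suppose that $s$ is joined to some $t$ by a bond of odd label. Let $P$ be the $\{s,t\}$-residue of $C'$. As $C'$ has displacement $sw_0$ and $\sigma=\sigma_0$, the residue $P^\theta$ is opposite $P$. By (T2), $\theta$ followed by $\proj_P$ is an automorphism $\theta'$ of $P$, and
$$\delta(D,D^\theta)=\delta(D,D^{\theta'})\,w_{\{s,t\}}w_0\qquad(D\in P).$$
By parity $\theta'$ is uniclass. It displaces $C'$ by $sw_{\{s,t\}}$, contrary to Lemma~\ref{lem:odd}.

So all bonds at $s$ are even. Either $S$ has type $\sB_r$ with $s$ the last node, and $\beta$ is a multiple of $e_1$; or $S$ has type $\sI_2(2m)$ and $\sigma=1$. These are kinds (a) and (b).

\emph{Case 2: $J'=\emptyset$ and $\sigma'$ is a transposition $(s\,t)$.} Then $\beta$ is proportional to a conjugate of $\alpha_s-\alpha_t$, so every component of $S$ contains $s$ or $t$. Hence $S$ has type $\sD_r$ $(r\geq3)$ or $\sI_2(d)$ $(d\geq2)$. In type $\sD_r$ the vector $\beta$ is a multiple of $e_1$, which is kind (a). In type $\sI_2(d)$, Lemma~\ref{lem:odd} shows that $d$ is even. Then $\sigma=\sigma'\ne1$, which is kind (c).

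It remains to find the ovoids. In kind (a), the conjugates of $g(C)$ are the maps $g_j$ that fix $e_j$ and negate the other coordinates. By Proposition~\ref{prop:parity}(2), the residue of any maximal singular subspace contains a chamber $D$ with $g(D)=g_1$. The point of $D$ is fixed. Two fixed points are never collinear, since no $g_j$ fixes both $e_1$ and $e_1+e_2$.

In kind (b), every chamber descends in at most $m-1$ steps to a chamber with a fixed vertex of type $K$. The fixed vertices are mutually opposite because no chamber is fixed.

In kind (c) the low chambers are fixed. Descend from any chamber $D'$ to a fixed chamber $D_0$. Reverse this gallery and extend it to a minimal gallery of length $m$, from $D_0$ to some chamber $D$. Then $D$ has displacement $w_0$. By Proposition~\ref{prop:parity}(1) we can also descend from $D$ through its other panel, reaching a fixed chamber $D_1$ after $m$ steps. The types alternate, so $D'$ lies on a minimal gallery from $D_0$ to $D_1$. The type preserving map $\theta^2$ fixes $D_0$ and $D_1$, and hence $D'$. So $\theta$ is a polarity, and Lemma~\ref{lem:polarity} applies.
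\end{proof}

\begin{cor}\label{cor:inv}
A uniclass automorphism of an irreducible building that fixes a chamber satisfies $\theta^2=1$.
\end{cor}

\begin{proof}
Let $D$ be fixed. By Corollary~\ref{cor:triality} and Proposition~\ref{prop:nec} with $J=\emptyset$, the map $\theta^2$ is type preserving and fixes every chamber adjacent to $D$. Let $D'$ be a fixed chamber farthest from $D$. The element $w=\delta(D,D')$ is $\sigma$-invariant. If $w\neq w_0$, then $D'$ is the projection of $D$ onto the $K$-residue of $D'$ for some orbit $K$, and any other fixed chamber of that residue is farther from $D$. So $w=w_0$, and (T3) applies.
\end{proof}

\subsection{The diagrams}

\begin{lemma}\label{lem:diagrams}
Let $S$ be connected, of rank at least $2$ and not of type $\sH_3$ or $\sH_4$. Suppose that $\sigma$ acts on $J\subsetneq S$ as the opposition involution of $W_J$, and that every $\sigma$-orbit outside $J$ is of kind \textup{(a)}, \textup{(b)} or \textup{(c)}. Then either $J=\emptyset$ and $\sigma=1$, or $(J,\sigma)$ occurs in Table~\ref{tab}.
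\end{lemma}

\begin{proof}
Rank $2$ is clear. If $J=\emptyset$, the condition says that $\sigma^2=1$ and no orbit is joined by an odd bond, which gives the rows with $J=\emptyset$. Now let $J\ne\emptyset$ and $|S|\geq3$. A node $k\notin J$ adjacent to $J$ is of kind (a). It is fixed by $\sigma$, and one of the following holds.
\begin{enumerate}
\item[(i)] It is adjacent to exactly two components of $J$. Both are single nodes, joined to $k$ by simple bonds.
\item[(ii)] It is adjacent to exactly one component $J_0$. It is the first node of $J_0\cup\{k\}$, which has type $\sB_r$ $(r\geq2)$ or $\sD_r$ $(r\geq4)$.
\end{enumerate}
So isolated nodes of $J$ \emph{propagate}: if one is joined to $k$ by a simple bond, then there is a second one joined to $k$ by a simple bond.

Suppose that a component $J_0$ has at least two nodes. All its neighbours satisfy (ii), so $J_0$ contains the double bond or the branch node. This forces $J_0=\{i+1,\dots,n\}$ in $\sB_n$ and $\sD_n$ (after relabelling if $n=4$), and $J_0=\{2,3\}$ in $\sF_4$. In $\sE_n$ it forces $J_0=\{2,3,4,5\}$, because a smaller $J_0$ has a neighbour extending it to type $\sA_4$ and a larger one has a neighbour extending it to type $\sE$. Any other component would be an isolated node, and would propagate towards $J_0$ until (ii) failed. So $J=J_0$.

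Suppose now that all nodes of $J$ are isolated. In $\sA_n$, propagation shows that $n$ is odd and $J$ consists of the odd nodes. In $\sB_n$ it gives $J=\{n\}$, or $n$ even and $J=\{1,3,\dots,n-1\}$. In $\sF_4$ it leaves nothing.

In $\sD_n$ and $\sE_n$, no node of $J$ is adjacent to a leaf, since the leaf would violate (i). So the branch node is outside $J$, and by propagation exactly two of its neighbours are in $J$. In $\sD_n$ this gives $J=\{n-1,n\}$, or row 3b. In $\sE_n$ we have $3\notin J$, so $2,5\in J$. Then $7\in J$ and $n=7$, which is row 5a.

In all cases $\sigma$ is determined by its action on $J$ and the neighbours of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Proposition~\ref{prop:parity} shows that (1) and (2) are equivalent. Assume (3). Theorem~\ref{thm:suff} gives (1) and the class, and Proposition~\ref{prop:low}(1) shows that $\sigma$ acts on $J$ as opposition. As $\theta\neq1$, Lemma~\ref{lem:diagrams} and (T4) place $(J,\sigma)$ in Table~\ref{tab}.

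Assume (1). Then $\sigma^2=1$ by Corollary~\ref{cor:triality}. By Proposition~\ref{prop:low}(1), $\theta$ is anisotropic on the minimal stable residues, so these are proper. Proposition~\ref{prop:nec} and Lemma~\ref{lem:dense} verify the hypothesis of Theorem~\ref{thm:descent}. Hence the minimal stable residues have a common type and form a thick building. They are an ovoidal family by Proposition~\ref{prop:nec}.
\end{proof}

\section{Classification of uniclass automorphisms}\label{sec:4}

Throughout, $\theta\neq1$. We say that $\theta$ \emph{belongs to} a row of Table~\ref{tab} if $\disp(\theta)=\Cl^\sigma(w_J)$ and its minimal stable residues have type $J$, for the pair $(J,\sigma)$ of that row. In that case every stable simplex is a face of a stable simplex of type $S\setminus J$, and the ovoid conditions hold. From these we read off the fixed structure.

Conversely, given the fixed structure, we exhibit a family $\cF$ as in Theorem~\ref{thm:uniform}(3). Its members are minimal stable residues, because $\theta$ is anisotropic on them, and so $\theta$ belongs to the corresponding row. We describe members of $\cF$ by their simplices.

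\subsection{Buildings of type $\sI_2(d)$}

\begin{prop}\label{prop:polarities}
The automorphisms belonging to rows \textup{1b} and \textup{7b} are the polarities of buildings of types $\sI_2(2m)$ and $\sF_4$. They fix an ovoid-spread pairing and a Moufang octagon, respectively.
\end{prop}

\begin{proof}
Automorphisms in these rows are polarities by Corollary~\ref{cor:inv}. Conversely, let $\theta$ be a polarity. The set $S$ falls into two $W$-conjugacy classes, which $\sigma$ interchanges. Let $\epsilon\colon W\to\mathbb Z/2$ be the homomorphism counting the generators from one class. Then $\ell(w)\equiv\epsilon(w)+\epsilon(w^\sigma)$ modulo $2$. Every displacement satisfies $w^\sigma=w^{-1}$, and so has even length. Thus $\theta$ is uniclass. It is not anisotropic, since $\sigma\neq\sigma_0$, and only the stated rows have $\sigma\ne1$. The fixed structures are given by Lemma~\ref{lem:polarity} and Theorem~\ref{thm:descent}.
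\end{proof}

\begin{prop}\label{prop:polygon}
A collineation of a generalised $2m$-gon, $m\geq2$, belongs to row \textup{1a} if and only if it fixes each member of an ovoid or of a spread.
\end{prop}

\begin{proof}
One direction is the ovoid condition. For the other, we may assume by duality that $\theta$ fixes an ovoid $O$ pointwise. We show that if one flag is fixed then all are. As $\theta\neq1$, it then fixes no flag, and we can take $\cF=O$.

Call a geodesic between two points of $O$ a \emph{meridian}. A meridian containing a fixed flag is fixed vertexwise. Any path of length $m+1$ starting in $O$, without backtracking, extends to a meridian: by parity its end is within distance $m-1$ of $O$. So if $y\notin O$, the last flag of a shortest path from $O$ to $y$ lies on a meridian with any other flag through $y$. Hence either all or none of the flags through $y$ are fixed.

The same holds at $p\in O$. Indeed, there is a point $z\notin O$ opposite $p$, for instance a suitable point collinear with another point of $O$. Two flags through $p$ lie in an apartment with $z$, and this apartment meets $O$ only in $p$. The claim now follows by connectivity.
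\end{proof}

\subsection{Buildings of type $\sA_n$}
A \emph{line spread} of a projective or polar space is a partition of the point set into lines. We treat both together.

\begin{prop}\label{prop:spread}
A collineation of a projective space, or of a polar space of rank $n\geq3$, belongs to row \textup{2a} or \textup{3b} if and only if it fixes no point and fixes each line of a line spread.
\end{prop}

\begin{proof}
In these rows no point is fixed, as $1\in J$. Every $g(C)$ is an involution sending $e_1$ to some $\pm e_j$ with $j\ne1$. By Proposition~\ref{prop:parity}(2), every point lies in a chamber $C$ with $g(C)e_1=e_2$. Then $g(C)$ fixes $e_1+e_2$, so the line of $C$ is stable. Distinct stable lines are disjoint, so they form a spread.

Conversely, let $U$ be a stable (singular) subspace and $x\notin U$ a point, with $x\in U^\perp$ in the polar case. The spread line $xx^\theta$ misses $U$, and spans with it a stable (singular) subspace of dimension $\dim U+2$. So all stable subspaces have even dimension, and there are stable flags $U_2\subset U_4\subset\cdots$ ending with the whole space or with a maximal singular subspace. Let $\cF$ be the set of these flags, taking the last member of one fixed type in the case of $\sD_n$. The residue of such a flag is a product of panels parametrised by subspaces of odd dimension, so $\theta$ is anisotropic on it.

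In the projective $3$-space $U_{j+2}/U_{j-2}$ the stable lines form a spread. Each plane $\pi$ contains exactly one of them, namely the one through a point of $\pi\cap\pi^{\theta^{-1}}$. So they form an ovoid of the line Grassmannian, which has type $\sD_3$. In the polar case the stable lines of $\Res(U_{n-2})$ also form a spread. For $\sB_n$ this is an ovoid of the dual quadrangle. For $\sD_n$ it is one regulus of a grid, that is, a full panel. Hence $\cF$ is ovoidal.
\end{proof}

A polarity of a projective space is \emph{symplectic} if every point lies in its image; equivalently, if it comes from an alternating form.

\begin{prop}\label{prop:symplectic}
The automorphisms belonging to row \textup{2b} are the symplectic polarities.
\end{prop}

\begin{proof}
In row 2b, $\theta$ is a polarity by Corollary~\ref{cor:inv}. Each $-g(C)$ is conjugate to $-\sigma=w_0$, which permutes $e_1,\dots,e_{2n}$ without fixed points. So $g(C)e_1\neq-e_1$, and no point is opposite its image.

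Conversely, let $\cF$ be the set of chambers fixed by a symplectic polarity. Every $n$-space containing a totally isotropic $(n-1)$-space and orthogonal to it is totally isotropic. This is the ovoid condition at the middle node. At the other orbits use Lemma~\ref{lem:polarity} with $m=1$.
\end{proof}

\subsection{Buildings of types $\sB_n$ and $\sD_n$}
For a singular subspace $U$ of a polar space, $\Res(U)$ is the polar space whose points are the singular subspaces of dimension $\dim U+1$ containing $U$. Let $X$ be a nonempty subspace whose maximal singular subspaces have dimension $i$, its \emph{rank}. It is \emph{ideal} if it induces an ovoid in $\Res(U)$ for every singular $(i-1)$-space $U\subseteq X$. Ovoids are the ideal subspaces of rank $1$.

\begin{lemma}\label{lem:polar}
Let $\Gamma$ be a polar space of rank $n\geq2$, and $\theta$ a collineation of $\Gamma$.
\begin{enumerate}
\item No point is collinear with all points of an ovoid $O$. If $\theta$ fixes $O$ pointwise, then every point is fixed or is mapped to an opposite point.
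\item If $\theta$ maps every point to an opposite point, then it is anisotropic.
\item Suppose that the fixed points form an ideal subspace $X$ of rank $i<n$, and let $A$ be a maximal singular subspace of $X$. Then $\theta$ maps every point of $\Res(A)$ to an opposite point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\ne x'$ be collinear points with $x\notin O$. Choose a maximal singular subspace $M$ containing both, and a hyperplane $H$ of $M$ that contains $x$ and misses $x'$ and $M\cap O$. Another maximal singular subspace through $H$ contains a point $p\in O$, and $p^\perp\cap M=H$. So $p$ is collinear with $x$ but not with $x'$. Both assertions follow.

(2) If a singular subspace $U$ is not opposite $U^\theta$, then some $x\in U$ is collinear with all of $U^\theta$, including $x^\theta$.

(3) Suppose that $Z$ is a point of $\Res(A)$ with $\<Z,Z^\theta\>$ singular. For each hyperplane $U$ of $A$, the line $Z/U$ of $\Res(U)$ is fixed pointwise, by (1). So every hyperplane of $Z$ is stable, and $Z$ is fixed pointwise. This contradicts the maximality of $A$.
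\end{proof}

\begin{prop}\label{prop:ideal}
A collineation of a polar space of rank $n\geq3$ belongs to a row \textup{3a} with parameter $i$ if and only if its fixed points form an ideal subspace of rank $i$.
\end{prop}

\begin{proof}
In row 3a, every stable singular subspace belongs to a stable flag $U_1\subset\dots\subset U_i$. By the ovoid conditions at the nodes $1,\dots,i-1$, all complete flags of $U_i$ are stable, so $U_i$ is fixed pointwise. Hence the fixed points form a subspace whose maximal singular subspaces are the $U_i$. The ovoid condition at the last orbit says that this subspace is ideal.

Conversely, let the fixed points form an ideal subspace $X$ of rank $i$. If $i=n$, then every maximal singular subspace adjacent to one in $X$ lies in $X$, and so $\theta=1$. Thus $i<n$. The flags $U_1\subset\dots\subset U_i$ in $X$ form an ovoidal family, and $\theta$ is anisotropic on their residues by Lemma~\ref{lem:polar}(2),(3). For $\sD_n$ and $i=n-1$, part (3) shows that $\sigma\ne1$, and an ovoid of the grid $\Res(U_{n-2})$ is an ovoid of kind (c) with $m=1$.
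\end{proof}

The following dimension count will identify the algebras in types $\sE_7$ and $\sE_8$.

\begin{lemma}\label{lem:quadric}
Let $\theta$ be a collineation of the hyperbolic quadric in $\K^{2r}$. Suppose that its fixed points form a subspace $Y$ which is a nondegenerate polar space of rank $i$, with $2\leq i<r$. Then $Y$ is the set of all singular points in its span $E$. It is ideal if and only if $\dim E=r+i$, and in that case every maximal singular subspace meets $Y$ in an $i$-space.
\end{lemma}

\begin{proof}
By (T5), $\theta$ is induced by a semilinear map. This map is a scalar on each line of $Y$. So it is linear and, since $Y$ is connected, it is a scalar on $E$. This proves the first assertion. If $\dim E=r+i$, then each maximal singular subspace meets $E$ in dimension at least $i$, hence exactly $i$, and so $Y$ is ideal.

Conversely, let $Y$ be ideal and let $U\subset Y$ be a singular $(i-1)$-space. A singular point of $E^\perp$ would lie outside $Y$, and would give a point of $\Res(U)$ collinear with all points of an ovoid. By Lemma~\ref{lem:polar}(1), $E^\perp$ is therefore anisotropic. Let $M$ be a maximal singular subspace meeting $Y$ in an $i$-space. Then $(E+M)^\perp=E^\perp\cap M=0$, so $\dim E=r+i$.
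\end{proof}

\subsection{Buildings of type $\sF_4$}
Polarities were dealt with in Proposition~\ref{prop:polarities}. An ovoid of an embeddable polar space is \emph{flat} if it is the section by a subspace in some embedding. It is \emph{linear} if, in every embedding, it contains all points of the polar space on the projective line joining any two of its points.

An \emph{ideal quadrangular Veronesean} in $\sF_4(\K,\bA)$ is a set of vertices of types $1$ and $4$ forming a Moufang quadrangle, with the following properties. Its vertices of type $1$ incident with one of its vertices of type $4$ form a flat ovoid in the residue. Its vertices of type $4$ incident with one of its vertices of type $1$ form a linear ovoid in the residue.

\begin{prop}\label{prop:F4}
A type preserving automorphism belongs to row \textup{7a} if and only if its fixed structure is an ideal quadrangular Veronesean.
\end{prop}

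\begin{proof}
If the fixed structure is of this form, then its flags are an ovoidal family, and $\theta$ is anisotropic on their residues by Lemma~\ref{lem:polar}(2),(3). Conversely, in row 7a the fixed vertices have types $1$ and $4$, form a Moufang quadrangle by Theorem~\ref{thm:descent}, and induce ovoids. It remains to check the adjectives.

Consider the rank $3$ polar space in the residue of a fixed vertex, and its ovoid $O$ of fixed points. Take $p\neq q$ in $O$ and a line $\Lambda\subseteq\{p,q\}^\perp$. By Lemma~\ref{lem:polar}(1), each point of $\Lambda$ is opposite its image, so $\Lambda^\theta$ is opposite $\Lambda$. Each plane through $\Lambda$ contains exactly one point of $(\Lambda^\theta)^\perp$, and this must be its point in $O$. Hence
\begin{equation}\label{eq:perp}
\{p,q\}^{\perp\perp}\subseteq\Lambda^\perp\cap(\Lambda^\theta)^\perp\subseteq O.
\end{equation}
In any embedding the sets $x^\perp$ are hyperplane sections, so the points of the polar space on the line $pq$ lie in $\{p,q\}^{\perp\perp}$. Thus $O$ is linear whenever the polar space is embeddable.

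Now let the fixed vertex have type $4$. The polar space is the quadric of a form $\sq$ as in (T6), and $\theta$ is induced by a $\tau$-semilinear similitude $\phi$. Let $e,e'$ be a hyperbolic pair spanning $p,q$, and scale $\phi$ so that $\phi e=e$. Let $c\neq0$ be orthogonal to $e,e',\Lambda$ and $\Lambda^\theta$. By \eqref{eq:perp}, the singular vectors $e+tc-t^2\sq(c)e'$ span fixed points for all $t\in\K$. So $t^\tau\phi c=tc$ for all $t$, and $\tau=1$. The eigenvalues of $\phi$ at any two points of $O$ multiply to the multiplier of $\phi$. As $|O|\geq3$, they all equal $1$. So $\phi$ is an isometry and $O$ is the section by $\ker(\phi-1)$. Thus $O$ is flat.

Finally, the word ``linear'' presupposes an embedding, so we must exclude that $\bA$ is octonion. Suppose it is, and let $T$ be the image of $\phi-1$. It is orthogonal to $O$, and so is anisotropic by Lemma~\ref{lem:polar}(1). By \eqref{eq:perp}, $\phi$ is trivial on $\<\Lambda,\Lambda^\theta\>^\perp$, so $T$ lies in the hyperbolic $4$-space $\<\Lambda,\Lambda^\theta\>$. Since $\phi-1$ is injective on $\Lambda$, we get $\dim T=2$. Hence $\phi$ is the product of the reflections in two vectors $a,b$ spanning $T$. Let $\sq_0$ be the restriction of $\sq$ to the $12$-dimensional space $\<e,e'\>^\perp$. In its Clifford algebra, $ab$ is a root of the polynomial $X^2-\sq(a,b)X+\sq(a)\sq(b)$, which is irreducible because $T$ is anisotropic.

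The residue of the vertex $p$ is a polar space $\Gamma'$ with an ovoid $O'$ of fixed points. One of these, say $p'$, is our vertex of type $4$, and $\Res(p')$ is the building of $\sq_0$. Let $q'$ be another. We use the standard description of $\Gamma'$ as the building of an adjoint $\K$-group of index $\sE_{7,3}^{28}$ \cite{Tits66,Tits}. Let $U$ be the unipotent radical of the stabiliser of $p'$, and $Z$ its centre. Then $U(\K)$ is simply transitive on the points opposite $p'$, and $Z$ fixes $p'^\perp$ pointwise. The Levi subgroup fixing $p'$ and $q'$ acts on $U/Z$ as the even Clifford group of $\sq_0$ does on a half-spin module, and its elements that are trivial on $\Res(p')$ act as scalars.

By \cite[5.8]{Tits}, $\theta$ acts on $\Gamma'$ as a semilinear automorphism of this group. It is linear because $\phi$ is, and so lies in the Levi subgroup. Hence it acts on $U/Z$ as a scalar multiple of $ab$, and fixes no nonzero vector. It follows that $O'\setminus\{p'\}$ lies in the $Z$-orbit of $q'$. Any point of $\{p',q'\}^\perp$ is then collinear with all of $O'$, contrary to Lemma~\ref{lem:polar}(1).
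\end{proof}

\subsection{Buildings of type $\sE_6$}
A polarity of $\sE_6(\K)$ is \emph{symplectic} if its fixed structure is a thick building of type $\sF_4$ having a symplectic polar space as a residue.

\begin{prop}\label{prop:E6a}
The automorphisms belonging to row \textup{4a} are the symplectic polarities.
\end{prop}

\begin{proof}
In row 4a, $\theta$ is a polarity by Corollary~\ref{cor:inv}, and it fixes a thick building of type $\sF_4$. On the residue of a fixed vertex of type $2$ it is a symplectic polarity of $\sA_5(\K)$, by Proposition~\ref{prop:symplectic}.

Conversely, let $\theta$ be a symplectic polarity. Its fixed building has rank $4$, so it consists of fixed chambers; let $\cF$ be the set of these. The quadrangles of the fixed building are all isomorphic, and are symplectic or dual to symplectic. They are the fixed structures in the stable residues of type $\{3,4,5\}$. A polarity of $\sA_3(\K)$ that defines a thick quadrangle is symplectic or Hermitian. A Hermitian quadrangle is neither symplectic nor dual to a symplectic one. Indeed, in a symplectic quadrangle each $\{x,y\}^{\perp\perp}$ meets each $z^\perp$, and this fails both in a Hermitian quadrangle and in its dual, an elliptic quadric.

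So these polarities are symplectic, and the $4$-panel of a fixed chamber is fixed chamberwise. In the $\{2,4\}$-residue of a fixed chamber, the fixed structure is then a thick subplane containing a full panel, and hence is the whole plane. This gives the ovoid conditions at the nodes $2$ and $4$. Lemma~\ref{lem:polarity} gives them at $\{1,6\}$ and $\{3,5\}$.
\end{proof}

Let $\Omega$ be $\sE_{6,1}(\K)$ or $\sA_{5,2}(\K)$; the second geometry is needed for $\sE_7$. Two non-collinear points $p,q$ of $\Omega$ lie in a unique symp $\xi(p,q)$. A point $p$ outside a symp $\xi$ is either collinear with a maximal singular subspace of $\xi$, or is collinear with no point of $\xi$ and is opposite $\xi$. In the latter case the projection $q\mapsto\xi(p,q)$ is an isomorphism from $\xi$ onto the polar space $\Omega_p$ of symps through $p$.

An \emph{ideal Veronesean} is a set $\cV$ of pairwise non-collinear points, not contained in one symp, that meets $\xi(p,q)$ in an ovoid for all $p\ne q$ in $\cV$. These symps are its \emph{hosts}.

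\begin{lemma}\label{lem:ver}
Let $\cV$ be an ideal Veronesean and $p\in\cV$. There is a host $\xi$ missing $p$, and every such host is opposite $p$. The projection $\xi\to\Omega_p$ maps $\cV\cap\xi$ onto the set of hosts through $p$, which is therefore an ovoid of $\Omega_p$.
\end{lemma}

\begin{proof}
Take $q\in\cV\setminus\{p\}$ and $r\in\cV\setminus\xi(p,q)$. Then $\xi(q,r)$ misses $p$. If a host $\xi$ misses $p$, then $p$ is opposite $\xi$, because every maximal singular subspace of $\xi$ meets $\cV$. Points of $\cV\cap\xi$ clearly project to hosts.

Conversely, a host $\xi'$ through $p$ contains a point $q'$ of $\xi$. Some $q\in\cV\cap\xi$ is equal to or collinear with $q'$. Then $q$ is not opposite $\xi'$, so $q\in\xi'$ and $\xi'=\xi(p,q)$.
\end{proof}

\begin{prop}\label{prop:E6b}
A collineation of $\sE_{6,1}(\K)$ belongs to row \textup{4b} if and only if it fixes an ideal Veronesean pointwise.
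\end{prop}

\begin{proof}
In row 4b no line is stable, so the fixed points are pairwise non-collinear. The symp through two of them is stable and meets the fixed set in an ovoid. There is more than one stable symp, so the fixed points form an ideal Veronesean.

Conversely, let $\theta$ fix $\cV$ pointwise. By Lemma~\ref{lem:ver}, the flags $\{p,\xi\}$ with $p\in\cV$ and $\xi$ a host form an ovoidal family. Let $R$ be the residue of one of them, of type $\sD_4$. Its vertices of type $3$ are the lines of $\xi$ through $p$, and those of type $5$ are the lines of $\Omega_p$ through $\xi$. By Lemma~\ref{lem:polar}(1), each of these lines is either fixed pointwise or mapped to an opposite vertex of $R$. If no vertex of type $3$ is fixed, then $\theta$ is anisotropic on $R$ by Lemma~\ref{lem:polar}(2), as required.

Suppose that one is fixed. Two vertices of type $5$ incident with a common vertex of type $3$ are not opposite, and vice versa. By connectivity all vertices of types $3$ and $5$ in $R$ are fixed, and they are fixed pointwise as lines. So $\theta$ fixes every chamber in or adjacent to $R$. Choose $p'\in\cV\setminus\xi$ and a host $\xi'$ through $p'$ missing $p$. By Lemma~\ref{lem:ver} the residue of $\{p',\xi'\}$ is opposite $R$, and by (T2) $\theta$ is trivial on it. Now (T3) gives $\theta=1$, a contradiction.
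\end{proof}

\subsection{Buildings of types $\sE_7$ and $\sE_8$}
An \emph{ideal dual polar Veronesean} in $\sE_{7,7}(\K)$ is a nonempty set of points, lines and symps with two properties. In the residue of each of its points, its lines and symps form an ideal Veronesean and its hosts. In each of its symps, its points and lines form an ideal subspace of rank $2$ and corank $4$. Corank $4$ means that the subspace meets every singular $5$-space but not every singular $4$-space.

\begin{prop}\label{prop:E7b}
An automorphism of $\sE_7(\K)$ belongs to row \textup{5b} if and only if its fixed structure in $\sE_{7,7}(\K)$ is an ideal dual polar Veronesean.
\end{prop}

\begin{proof}
In row 5b, $\theta$ belongs to row 4b on the residue of a fixed point, and to row 3a with $i=2$ on a stable symp. Propositions~\ref{prop:E6b} and~\ref{prop:ideal} give the two properties, and Lemma~\ref{lem:quadric} gives the corank.

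Conversely, let $\cF$ be the set of fixed point-line-symp flags. The ovoid conditions at the nodes $7$ and $6$ come from the ideal subspaces, and the one at node $1$ comes from Lemma~\ref{lem:ver}. Lemma~\ref{lem:polar}(2),(3), applied in the symps, shows that $\theta$ is anisotropic on the residues.
\end{proof}

Now let $\Gamma$ be $\sE_{7,1}(\K)$ or $\sE_{8,8}(\K)$. Its symps are hyperbolic quadrics of rank $r=5$ or $r=7$, respectively. A subgeometry is \emph{fully embedded} if it is a subspace, taken with all the lines it contains. It is \emph{isometrically} embedded if two of its points are collinear, symplectic or special in it exactly when they are so in $\Gamma$.

\begin{prop}\label{prop:meta}
An automorphism of $\Gamma$ belongs to row \textup{5a} or \textup{6} if and only if its fixed points form a fully embedded $\sF_{4,1}(\K,\bA)$ with $\dim_\K\bA=r-3$. The embedding is then isometric.
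\end{prop}

\begin{proof}
In these rows the fixed vertices are points, lines, planes and symps, and they form a building of type $\sF_4$. Stable lines are fixed pointwise, by the ovoid condition at the node of the points. So the set $X$ of fixed points is a fully embedded metasymplectic space, whose symps are the fixed parts of the stable symps. The line, the symp, or the unique common neighbour determined by two fixed points is itself fixed. Hence the embedding is isometric.

By Proposition~\ref{prop:ideal} and Lemma~\ref{lem:quadric}, each symp of $X$ is a quadric of Witt index $3$ in a $\K$-space of dimension $r+3$. By (T6), $X\cong\sF_{4,1}(k,\bA)$ for some $k$ and $\bA$. By (T5), $k\cong\K$ and $6+\dim_k\bA=r+3$.

Conversely, suppose that $X$ is as in the statement, and let $Y$ be a symp of $X$. Two non-collinear points of $Y$ have several common neighbours, so they lie in a symp $\xi$ of $\Gamma$, which is stable. By convexity $Y\subseteq\xi$. Any point of $X\cap\xi$ is collinear with a hyperplane of $Y$ or with all of $Y$, hence with two non-collinear points of $Y$, and so it lies in $Y$. Thus $X\cap\xi=Y$. By Lemma~\ref{lem:quadric} and (T5), the span of $Y$ has dimension $6+\dim_\K\bA=r+3$, and so $Y$ is an ideal subspace of $\xi$.

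Let $\cF$ be the set of flags $\{p,\Lambda,\pi,\xi\}$, where $p,\Lambda,\pi$ are a point, a line and a plane of such a $Y=X\cap\xi$. The ovoid conditions for $p$, $\Lambda$ and $\pi$ hold because $Y$ is ideal.

For the remaining condition, let $\Omega$ be the geometry whose points are the planes of $\Gamma$ through $\Lambda$. It is $\sA_{5,2}(\K)$ or $\sE_{6,1}(\K)$, respectively. Let $\cV$ be the set of planes of $X$ through $\Lambda$. No two of them are collinear in $\Omega$, since planes are maximal singular subspaces of $X$. Any two lie in a symp of $X$, which is ideal in its ambient symp, and they do not all lie in one. So $\cV$ is an ideal Veronesean, whose hosts are the symps $\xi$ above that contain $\Lambda$. Lemma~\ref{lem:ver} now gives the ovoid condition for $\xi$.

By Lemma~\ref{lem:polar}(2),(3), $\theta$ is anisotropic on the residue of $\pi$ in $\xi$. For $\sE_8$ this is the whole residue of the flag. For $\sE_7$ it accounts for the panels of types $2$ and $5$. The panel of type $7$ lies in the residue of $\xi$ in $\Omega_\pi$. The projection in Lemma~\ref{lem:ver} commutes with $\theta$, and identifies this with the residue of a point of $\cV$ in a host. So $\theta$ is anisotropic there too.
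\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The identity and the anisotropic automorphisms are uniclass. By Theorem~\ref{thm:uniform}, any other automorphism is uniclass if and only if it belongs to a row of Table~\ref{tab}, and its class is then as stated.

The rows are identified with the cases of Theorem~\ref{thm:main} as follows. Case (1) is Propositions~\ref{prop:polygon} and~\ref{prop:polarities}. Cases (2) and (3) are Propositions~\ref{prop:spread}, \ref{prop:symplectic} and~\ref{prop:ideal}. Case (4) is Propositions~\ref{prop:E6a} and~\ref{prop:E6b}, and case (7) is Propositions~\ref{prop:F4} and~\ref{prop:polarities}. Cases (5) and (6) are Propositions~\ref{prop:E7b} and~\ref{prop:meta}, because the algebras of dimensions $2$ and $4$ in (T6) are exactly those named in the theorem. \qed

\begin{thebibliography}{99}

\bibitem{DSW} T.~De Medts, Y.~Segev and R.~M.~Weiss, \emph{Tits endomorphisms and buildings of type $F_4$}, arXiv:1703.05026.

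\bibitem{DPV} A.~Devillers, J.~Parkinson and H.~Van Maldeghem, \emph{Automorphisms and opposition in twin buildings}, arXiv:1203.6172.

\bibitem{LVM} L.~Lambrecht and H.~Van Maldeghem, \emph{Automorphisms and opposition in spherical buildings of exceptional type, III: Metasymplectic spaces}, as cited in \cite{NPV}.

\bibitem{MPW} B.~M\"uhlherr, H.~P.~Petersson and R.~M.~Weiss, \emph{Descent in Buildings}, Annals of Mathematics Studies 190, Princeton University Press, 2015.

\bibitem{NPV} Y.~Neyt, J.~Parkinson and H.~Van Maldeghem, \emph{Uniclass automorphisms of spherical buildings}, arXiv:2403.17443.

\bibitem{NPV2} Y.~Neyt, J.~Parkinson and H.~Van Maldeghem, \emph{Automorphisms of Lie incidence geometries with spectral gaps}, arXiv:2511.01119.

\bibitem{NPVV} Y.~Neyt, J.~Parkinson, H.~Van Maldeghem and M.~Victoor, \emph{Automorphisms and opposition in spherical buildings of exceptional type, IV: The $E_7$ case}, arXiv:2402.04323.

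\bibitem{PTV} J.~Parkinson, B.~Temmermans and H.~Van Maldeghem, \emph{The combinatorics of automorphisms and opposition in generalised polygons}, arXiv:1309.6190.

\bibitem{PVMlarge} J.~Parkinson and H.~Van Maldeghem, \emph{Opposition diagrams for automorphisms of large spherical buildings}, arXiv:1712.06094.

\bibitem{PVMclass} J.~Parkinson and H.~Van Maldeghem, \emph{Automorphisms and opposition in spherical buildings of classical type}, arXiv:2303.07707.

\bibitem{PVME8} J.~Parkinson and H.~Van Maldeghem, \emph{Automorphisms and opposition in spherical buildings of exceptional type, V: The $\sE_8$ case}, Innov. Incidence Geom. \textbf{23} (2026), 1--52.

\bibitem{Rich} R.~W.~Richardson, \emph{Conjugacy classes of involutions in Coxeter groups}, Bull. Austral. Math. Soc. \textbf{26} (1982), 1--15.

\bibitem{Shult} E.~E.~Shult, \emph{Points and Lines: Characterizing the Classical Geometries}, Universitext, Springer, 2011.

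\bibitem{Tits66} J.~Tits, \emph{Classification of algebraic semisimple groups}, in: Algebraic Groups and Discontinuous Subgroups, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33--62.

\bibitem{Tits} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\bibitem{TW} J.~Tits and R.~M.~Weiss, \emph{Moufang Polygons}, Springer Monographs in Mathematics, Springer, 2002.

\end{thebibliography}

\end{document}
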